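\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\BMSO}{\mathrm{BMSO}}
\newcommand{\qN}{\forall^{=1}}
\newcommand{\qM}{\forall^{\ast}}
\newcommand{\Full}{\BMSO+\qN+\qM}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\w}{\omega}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title[B\"uchi's Theorem for Borel Automorphisms]{B\"uchi's Theorem for Borel Automorphisms\\ with Measure and Category Quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Monadic Second Order logic of one Borel automorphism, with set variables ranging over Borel sets, is decidable. This remains true with Friedman's measure and category quantifiers, even if one may quantify over the underlying measures and topologies. Exchanging measure with category never changes the truth value of a sentence. In contrast, either quantifier gives an undecidable theory on the Bernoulli shift of every finitely generated group that is not virtually cyclic.
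\end{abstract}

\maketitle

\section{Introduction}

Monadic Second Order logic ($\MSO$) speaks about the elements of a structure and about sets of elements. It is decidable over one successor by a theorem of B\"uchi~\cite{Buchi}, and over two successors by a theorem of Rabin~\cite{Rabin}.

For structures on the real line, H.~Friedman introduced two ways of saying ``for almost all'' (see~\cite{Steinhorn}). Given a measure $\mu$ and a topology $\tau$, they are
\[
\qN_\mu x.\,\phi \iff \phi(x)\text{ holds outside a $\mu$-null set},
\]
\[
\qM_\tau x.\,\phi \iff \phi(x)\text{ holds outside a $\tau$-meager set}.
\]
Mio, Skrzypczak and Michalewski~\cite{MSM} asked how far these quantifiers can be combined with $\MSO$ without losing decidability. They let the quantifiers range over infinite words and trees. Over words they showed that category is harmless and that measure gives an undecidable theory. Their remaining candidate for a decidable logic with measure, in which only branches of the tree are random, was later shown to be undecidable as well~\cite{BKS,Berthon}.

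This article gives a decidable monadic logic in which both quantifiers alternate freely with set quantifiers. We return to Friedman's setting of uncountable Borel structures. The structure is a standard Borel space $X$ with one successor, that is, a Borel bijection $T\colon X\to X$. Set variables range over all Borel subsets of $X$. We call this logic $\BMSO$.

The example to keep in mind is the shift on $\{0,1\}^\Z$. A point is an infinite word, so $\qN$ and $\qM$ range over words, as in~\cite{MSM}. The $\MSO$ properties of a word can be read along its orbit. A set variable now denotes an arbitrary Borel \emph{language}. What we give up is the ability to read two words side by side.

The theory of $(X,T)$ is not determined by the theories of its orbits. For instance, every orbit of an irrational rotation has a proper $2$-coloring, but the circle has no Borel one.

\head{Results regarding one automorphism.}
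We prove that $\Full$ is decidable over the class of all Borel automorphisms (Theorem~\ref{thm:main}). The logic may also quantify over the measure $\mu$ and the topology $\tau$, and these need not be related to $T$ in any way. Thus each of the following is a single sentence, whose validity the algorithm settles.
\begin{itemize}
\item Either some Borel set meets every orbit exactly once, or there is an atomless probability measure for which every invariant Borel set is null or conull.
\item For a given local coloring problem: every Borel input that can be solved almost everywhere for each measure has a Borel solution.
\end{itemize}
The proof also gives a duality principle. In every Borel automorphism, a sentence is equivalent to the one obtained by exchanging measure and category (Theorem~\ref{thm:dual}). Every definable set of points is Borel (Corollary~\ref{cor:borel}). Irrational rotations and the Bernoulli shift, with their usual measures and topologies, have decidable theories (Theorem~\ref{thm:concrete}).

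B\"uchi's proof uses Ramsey's theorem to cut a word into blocks that all have the same idempotent value in a finite semigroup. This cannot be done in a Borel way on all orbits at once. What can be achieved is that the values lie in a finite \emph{group}. We show that this group, with some counting information, determines the theory up to a given quantifier depth.

\head{Results regarding other groups.}
A Borel automorphism is an action of $\Z$, and the result does not extend to larger groups. If a finitely generated group is not virtually cyclic, then its Bernoulli shift has an undecidable theory with $\qN$ alone (Theorem~\ref{thm:undec-m}) and with $\qM$ alone (Theorem~\ref{thm:undec-c}). This includes the free groups, where each free orbit has a decidable theory by Rabin's theorem. Among infinite finitely generated torsion-free groups, decidability therefore holds exactly for $\Z$.

\head{Related Work.}
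The closest earlier result is due to Greb\'ik and Rozho\v{n}~\cite{GR}. They proved that Borel, measurable and Baire measurable solvability of local problems with inputs on oriented lines coincide and are decidable, and they identified permutation problems as the obstruction. Their statements have the form ``for every input there is an output satisfying a local condition''. We treat arbitrary alternations of quantifiers.

Manthe~\cite{Manthe} proved that the Borel monadic theory of the real order is decidable. The corresponding theory of the binary tree with its branches was studied in~\cite{BCMP} and is undecidable~\cite{BorelTree}. Those theories concern order and topology rather than dynamics, and we do not use them. Positive results on $\MSO$ with probability restrict the set quantifiers~\cite{Thin} or apply the measure once, outside the formula~\cite{NPS}. Our duality principle is in the spirit of Staiger's theorem that a regular $\w$-language is null exactly when it is meager~\cite{Staiger}. Measure algebras with an automorphism have been studied in continuous logic~\cite{BH}, where quantifiers are approximate. With exact quantifiers, the theory of all Boolean algebras with an automorphism is undecidable~\cite{Martyanov}; compare Corollary~\ref{cor:reals}.

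Several ingredients are adapted from known techniques. The induction follows the composition method~\cite{Shelah}. Lemma~\ref{lem:returns} is a semigroup version of the essential range of a cocycle~\cite{Schmidt}. Lemma~\ref{lem:lift} is a form of the principle that typical group extensions are ergodic~\cite{JP}. Lemma~\ref{lem:extract} refines the Glimm--Effros construction, see~\cite{SW}. We prove all three in the form needed here.

\section{Technical Background}\label{sec:background}

We refer to~\cite{Kechris,KM} for descriptive set theory and to~\cite{Thomas} for automata. All subsets of standard Borel spaces considered below are Borel.

\subsection{Borel automorphisms}
Let $T$ be a Borel bijection of a standard Borel space $X$. The \emph{saturation} of $B$ is $[B]=\bigcup_{n\in\Z}T^nB$, and $B$ is \emph{invariant} if $B=[B]$. A \emph{partial transversal} meets each orbit at most once. Its saturation is called \emph{smooth}. If all orbits in an invariant set $P$ are infinite, a \emph{section} of $P$ is a subset that is unbounded in both directions on each of them. A set is \emph{$r$-separated} if it contains no pair $x,T^nx$ with $0<n<r$.

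We use the following standard facts (see also~\cite{KST}).
\begin{itemize}
\item Smooth sets are closed under countable unions and invariant subsets. The finite orbits form a smooth set. So do the orbits on which a given set has a first or a last point.
\item A set of aperiodic points is a countable union of $r$-separated sets, and it has a maximal $r$-separated Borel subset.
\item An uncountable invariant set contains an uncountable partial transversal.
\item Given countably many Borel sets, some Polish topology with the same Borel sets makes them open and makes $T$ a homeomorphism.
\end{itemize}

\subsection{Measure and category}

\begin{defi}
A \emph{gauge} is a $T$-invariant $\sigma$-ideal $I$ of Borel sets that contains all singletons and is of one of the following two \emph{sorts}. Sets in $I$ are called \emph{null} and the others \emph{positive}.
\begin{itemize}
\item \emph{Measure}: $I$ consists of the null sets of a finite Borel measure.
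\item \emph{Category}: there is a countable family of positive sets, called a \emph{base}, such that every positive set contains one of them modulo $I$.
\end{itemize}
The \emph{trivial} gauge, which contains $X$, is of both sorts. A gauge is \emph{conservative} if all smooth sets are null.
\end{defi}

A gauge restricts to any invariant set, and a gauge on an invariant set extends to $X$ by declaring the complement null. Both operations keep the sort.

Gauges are \emph{ccc}: a disjoint family of positive sets is countable. Every positive set splits into two positive sets, since countably many Borel sets separate points. A nontrivial gauge has only one sort. Indeed, given a nonzero atomless measure and positive sets $B_0,B_1,\dots$, we can remove a small positive subset of each $B_j$ and leave a positive set, so the $B_j$ do not form a base.

We need the following theorem of Sikorski~\cite[Theorem~15.10]{Kechris}. If two $\sigma$-ideals on standard Borel spaces both contain uncountable sets, then every isomorphism of their quotient Boolean algebras is induced by a Borel isomorphism of the spaces.

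\begin{lem}\label{lem:represent}
On a nonempty space, the null ideals of atomless Borel probability measures are exactly the ideals $\{Y\mid Y\cap D\in I\}$ where $I$ is a measure gauge and $D\notin I$. The same holds for the meager ideals of compatible Polish topologies without isolated points, with category gauges.
\end{lem}

\begin{proof}
Given $\mu$, take the null ideal of $\mu'=\sum_n2^{-|n|}T^n\mu$ and $D=\{d\mu/d\mu'>0\}$. For the converse, restrict to $D$ and normalize.

Given a topology, let $I$ consist of the sets whose translates are all meager. This ideal is ccc. Remove from $X$ the union of a maximal disjoint family of meager sets outside $I$. The remaining set $D$ is comeager, and its meager subsets lie in $I$. Hence $Y$ is meager iff $Y\cap D\in I$. The sets $T^n(U\cap D)$, for $U$ nonempty basic open, form a base.

Conversely, let $I$ be a category gauge and $D\notin I$. The quotient by $\{Y\mid Y\cap D\in I\}$ is complete and atomless and has a countable dense subset. It is therefore isomorphic to the category algebra of $[0,1]$. By ccc the ideal contains an uncountable set, so Sikorski's theorem transfers the topology of $[0,1]$ to $X$.
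\end{proof}

A nontrivial gauge has \emph{multiplicity} $1$, $\w$ or $\infty$ if the algebra of invariant sets modulo null sets is, respectively, two-element, infinite and atomic, or atomless.

\begin{defi}
Fix gauges $I_1,\dots,I_r$. For a nonempty invariant set $P$ let $J=\{j\mid P\notin I_j\}$. We say that $P$ has \emph{size} $(J,\nu)$ in the following cases.
\begin{itemize}
\item $J=\emptyset$, and $\nu$ is $1$, $\w$ or $\infty$ according as $P$ has one, countably infinitely many, or uncountably many orbits.
\item $J\ne\emptyset$, the gauges $I_j$ with $j\in J$ coincide on $P$, and this \emph{common gauge} has multiplicity $\nu$.
\end{itemize}
\end{defi}

\begin{lem}\label{lem:sizes}
Every invariant set is a finite disjoint union of sets that have a size.
\end{lem}

\begin{proof}
For each pair $i,j$, ccc gives an invariant set $N_{ij}\in I_i$ outside which every $I_i$-null set is $I_j$-null. On each cell of the partition generated by these sets, the nontrivial gauges coincide. Split the cell into its atomless and its atomic part. If there are finitely many atoms, separate them. Treat a cell with finitely many orbits in the same way.
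\end{proof}

\subsection{Words and orbits}
A tuple of $m$ sets is a coloring $c\colon X\to A_m=\{0,1\}^m$. An \emph{expansion} of a word or a colored orbit adds one more bit to each position. The \emph{$k$-type} of an orbit $O$ is defined by
\begin{align*}
t_{m,0}(O)&=\{(c(x),c(Tx))\mid x\in O\},\\
t_{m,k+1}(O)&=\big(t_{m,k}(O),\ \{t_{m+1,k}(O')\mid O'\text{ expands }O\}\big).
\end{align*}
There are finitely many $k$-types, and each is effectively definable in $\MSO$. By B\"uchi's theorem we can compute which types occur, and the type of any periodic coloring of $\Z$.

Regular $\w$-languages are Borel, so the orbits of a given type form a Borel set. Moreover, $\MSO$-definable relations on $\w$-words have $\MSO$-definable uniformizations~\cite{Siefkes}, and these are Borel functions. Folding each orbit at a transversal point gives the following.

\begin{lem}\label{lem:uniform}
If every orbit in a smooth set has an expansion of type $t'$, then there is a Borel expansion in which every orbit has type $t'$.
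\end{lem}

For a nonempty finite word $w$, let $h_{m,0}(w)$ consist of its first letter, its last letter and its set of factors of length two. Put
\[
h_{m,k+1}(w)=\big(h_{m,k}(w),\ \{h_{m+1,k}(w')\mid w'\text{ expands }w\}\big).
\]
With sets multiplied elementwise, $h_{m,k}$ is a morphism from $A_m^+$ onto a computable finite semigroup $S_{m,k}$. The image of a word is its \emph{value}. A \emph{subgroup} of a semigroup is a subsemigroup that is a group.

\begin{lem}\label{lem:orbits}
Let $H$ be a subgroup of $S_{m,k}$. All infinite orbits that can be cut into finite blocks with values in $H$ have the same $k$-type $t(H)$, and it is computable.
\end{lem}

\begin{proof}
Two orbits that can be cut into blocks with the same $\Z$-sequence of values have the same $k$-type. This follows by induction on $k$, copying an expansion block by block.

Let $e$ be the identity of $H$. By the pigeonhole principle for partial products, consecutive blocks can be merged so that the values become $\dots,e,e,g,e,e,\dots$ for some $g\in H$. An orbit with values $\dots,e,e,g,g^{-1},g,g^{-1},\dots$ can be merged both into this sequence and into the constant sequence $e$. So the type is that of $\cdots www\cdots$ for any word $w$ of value $e$.
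\end{proof}

\section{Syntax and Semantics of Borel Monadic Logic}\label{sec:logic}

The formulas of $\Full$ are generated by
\begin{align*}
\phi\ ::=\ & y=Tx\mid x\in Y\mid\neg\phi\mid\phi_1\vee\phi_2\mid\forall x.\,\phi\mid\forall Y.\,\phi\\
&\mid\qN_\mu x.\,\phi\mid\qM_\tau x.\,\phi\mid\forall\mu.\,\phi\mid\forall\tau.\,\phi .
\end{align*}
The first line is $\BMSO$. In a nonempty $(X,T)$, the variable $x$ ranges over points and $Y$ over Borel sets. The variable $\mu$ ranges over atomless Borel probability measures, and $\tau$ over compatible Polish topologies without isolated points. The formula $\qN_\mu x.\,\phi$ says that some $\mu$-null Borel set contains every $x$ at which $\phi$ fails. The meaning of $\qM_\tau$ is analogous. The \emph{dual} of a formula exchanges $\mu$ with $\tau$ and $\qN$ with $\qM$.

For the proof we use a normal form. Represent points by singletons, and use Lemma~\ref{lem:represent} to replace each $\mu$ or $\tau$ by a gauge and a set. The resulting formula has variables for sets, measure gauges and category gauges. Its atomic formulas are
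\[
Y\subseteq Z,\qquad TY\subseteq Z,\qquad Y\in I .
\]
This translation is effective and commutes with duality.

A \emph{system} is a Borel automorphism, possibly of the empty space, with $m$ sets and $r$ gauges of declared sorts. The number $m$ and the list of sorts form its \emph{signature}. There are three \emph{moves} that expand a system: adding a set, a measure gauge, or a category gauge. The \emph{$0$-theory} of a system is its set of true atomic formulas. Its \emph{$(k+1)$-theory} lists, for each move, the set of $k$-theories of the resulting expansions. The $k$-theory effectively determines which formulas of quantifier depth at most $k$ are true.

The $k$-theory of a disjoint union of two systems is a computable function $+$ of their $k$-theories. For $k=0$ it is intersection. For $k+1$, each of the three sets consists of all sums $\theta+\theta'$ with one term from each side. This holds because a set or a gauge on the union is a pair of such objects on the parts. Thus the formally possible $k$-theories form a computable finite commutative monoid.

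\section{BMSO extended with the measure and category quantifiers}

Our main results are the following.

\begin{thm}\label{thm:main}
It is decidable whether a sentence of $\Full$ holds in every Borel automorphism.
\end{thm}

\begin{thm}\label{thm:dual}
In every Borel automorphism, a formula with no free measure or topology variables is equivalent to its dual.
\end{thm}

\begin{cor}\label{cor:reals}
It is decidable whether a sentence holds for all Borel permutations of $[0,1]$, with constants for Lebesgue measure and the usual topology. The expansions of the Lebesgue measure algebra by an automorphism have a decidable common first-order theory, and it equals the corresponding theory for the category algebra.
\end{cor}

\begin{proof}
Any $(X,\mu,\tau)$ splits into a conull meager set and a null comeager set. Applying Sikorski's theorem to each part identifies its two ideals with those of $[0,1]$. So the first question is the validity of a sentence $\forall\mu\forall\tau.\,\phi$. By the same theorem, automorphisms of the two algebras are induced by Borel automorphisms. Their first-order properties are expressed by mutually dual sentences.
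\end{proof}

The proof of the two theorems has four steps. We cut a system into finitely many pieces, each described by finite data. We show how to recolor a piece, and how to find smaller pieces inside it. We then compute the theory of a piece by induction on quantifier depth.

\subsection{Decomposition into pieces}
Fix a system with coloring $c\colon X\to A_m$, a morphism $h$ from $A_m^+$ to a finite semigroup, and a number $k$. A \emph{return} to $B$ is a pair $x,T^nx\in B$ with $n\ge1$. Its value is $h\big(c(x)\cdots c(T^{n-1}x)\big)$. Let $R(B)$ be the set of values of all returns to $B$.

Given a gauge, call $B$ \emph{homogeneous} if it is positive and $R(B')=R(B)$ for every positive $B'\subseteq B$. Every positive set has a homogeneous subset: take a positive subset with minimal $R$. The next lemma takes the place of Ramsey's theorem.

\begin{lem}\label{lem:returns}
Let $B$ be homogeneous for a conservative gauge.
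\begin{enumerate}
\item If $B'\subseteq B$ and $s\in R(B)$, then almost every point of $B'$ is the start, and also the end, of arbitrarily long returns to $B'$ of value $s$.
\item $R(B)$ is a group.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider the points of $B'$ that start no return to $B'$ of value $s$ and length at least $r$. If they form a positive set, it has a positive $r$-separated subset $C$. Then $s\notin R(C)$, contrary to homogeneity. The argument for ends is the same.

(2) The set $R=R(B)$ is nonempty by conservativity. Choose $x\in B$ whose orbit avoids the exceptional sets of (1) for $B'=B$, and let $s,s'\in R$. Concatenating two returns gives $ss'\in R$. A return from $x$ of value $s$ and a longer one of value $s'$ give $s'\in sR$. Symmetrically $s'\in Rs$. A nonempty semigroup with $sR=R=Rs$ for all $s$ is a group.
\end{proof}

\begin{defi}
Let $P$ be an invariant set of size $(J,\nu)$.
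\begin{itemize}
\item $P$ is an \emph{orbit piece} of \emph{kind} $(t,J,\nu)$ if it is smooth and all its orbits have $k$-type $t$.
\item $P$ is a \emph{group piece} of \emph{kind} $(H,J,\nu)$ if it has a section $M$ with $R(M)=H$ that is homogeneous for a conservative gauge on $P$. If $J\neq\emptyset$, this must be the common gauge. If $J=\emptyset$, it may be any gauge, not necessarily one of the system.
\end{itemize}
The first entry of a kind is its \emph{shape}. The \emph{gauge of a piece} is its common gauge, or the gauge just mentioned. An orbit piece with $J=\emptyset$ is given the trivial gauge.
\end{defi}

An orbit piece with $J\ne\emptyset$ has $\nu=\infty$, because positive subsets of a transversal can be split. A group piece is uncountable, so it has $\nu=\infty$ if $J=\emptyset$. Removing a null invariant set from a group piece does not change its kind. A positive invariant subset of a group piece inherits a homogeneous section with the same group.

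\begin{lem}[Decomposition]\label{lem:decomp}
Every system is a finite disjoint union of pieces. The sections can be chosen inside any given set $Z$ that meets every orbit.
\end{lem}

\begin{proof}
A smooth set is decomposed by splitting it according to orbit types and applying Lemma~\ref{lem:sizes}. So we may discard smooth sets. By the same lemma we may assume that $X$ has a size $(J,\nu)$.

\head{The case $J\neq\emptyset$.} By ccc, the common gauge is conservative outside some smooth set, which we discard. Take a maximal family of homogeneous subsets of $Z$ with disjoint saturations. It is countable, and the saturations cover almost everything. After deleting smooth sets, each member is a section of its saturation. The union of the members with a given group $H$ is again a homogeneous section with group $H$. Split its saturation into positive sets that have a size. What remains is null for all gauges of the system and falls under the next case.

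\head{The case $J=\emptyset$.} Choose a Polish topology in which $T$ is a homeomorphism, $c$ is continuous and $Z$ is open. Let $U_0,U_1,\dots$ be a basis. Discard the finite orbits, and those on which some $U_i$ has a first or a last point. The remaining set $X'$ is $G_\delta$.

For an orbit $O\subseteq X'$ consider the indices $i$ with $U_i\subseteq Z$ and $U_i\cap O\neq\emptyset$. Let $i(O)$ be the least one that minimizes $|R(U_i\cap O)|$, and put $H(O)=R(U_{i(O)}\cap O)$. For each set $H$ that occurs, let
\[
P_H=\bigcup_{H(O)=H}O,\qquad M_H=\bigcup_{H(O)=H}\big(U_{i(O)}\cap O\big).
\]
These sets are Borel, $M_H$ is a section of $P_H$, and $R(M_H)=H$. It remains to find a gauge.

Fix an orbit $O\subseteq P_H$. Let $G$ consist of the points of $X'$ whose orbits meet exactly the same sets $U_i$ as $O$. It is invariant and $G_\delta$, hence Polish. It has no isolated points, since a basic set that meets $G$ meets $O$ infinitely often. Starting a return to $U_i$ of a given value is an open condition. Hence $R(U_i\cap O')=R(U_i\cap G)$ for every orbit $O'\subseteq G$. It follows that $G\subseteq P_H$ and $M_H\cap G=U_{i(O)}\cap G$.

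Take the gauge of sets that are meager in $G$. A positive set $B$ is comeager in some nonempty $U_i\cap G$, and then $R(B)\supseteq R(U_i\cap G)\neq\emptyset$. So no partial transversal is positive, and the gauge is conservative. If $B\subseteq M_H$, we can choose $U_i\subseteq U_{i(O)}$, and minimality gives $R(U_i\cap G)=H$. Thus $M_H$ is homogeneous.
\end{proof}

\subsection{Lifting a group}
A map $\alpha$ from $X$ to a finite group $H$ is a coloring, with multiplication as the morphism. Write $R_\alpha$ for its sets of return values. Call $\alpha$ \emph{full} if $R_\alpha(B)=H$ for every positive $B$.

\begin{lem}[Lifting]\label{lem:lift}
Let $T$ be aperiodic, with a nontrivial conservative gauge. Let $\pi\colon K\to H$ be a surjective homomorphism of finite groups, and let $\alpha\colon X\to H$ be full. Then there is a full Borel map $\beta\colon X\to K$ with $\pi\circ\beta=\alpha$.
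\end{lem}

\begin{proof}
\textbf{Category.} Enumerate the pairs $(B,g)$ with $B$ in a base and $g\in K$. We define $\beta$ on a growing set $D$, initially empty, whose complement meets every orbit at each finite stage. By conservativity the complement is then unbounded in both directions on almost every orbit.

Consider a pair $(B,g)$. By Lemma~\ref{lem:returns}, for almost every $x\in B$ there are $0\le p<n\le q$ with
\[
T^px\notin D,\qquad T^qx\notin D,\qquad T^nx\in B,\qquad \alpha(x)\cdots\alpha(T^{n-1}x)=\pi(g).
\]
Choose a positive $(q+1)$-separated set $C\subseteq B$ on which the same $p,n,q$ work. On the sets $T^iC$ with $0\le i<n$ and $i\neq p$, extend $\beta$ by any Borel lift of $\alpha$. On $T^pC$, define it so that $\beta(x)\cdots\beta(T^{n-1}x)=g$ for $x\in C$. This value also lifts $\alpha$. The set $T^qC$ is still outside $D$, so the construction can continue.

At the end extend $\beta$ by any Borel lift. Every set that contains $B$ modulo a null set has a return of value $g$. Hence $\beta$ is full.

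\head{Measure.} Let the gauge come from a probability measure $\mu$. The lifts of $\alpha$, modulo null sets, form a complete metric space with distance $\mu(\beta\neq\beta')$. We show that the lifts that are not full form a meager set.

If $\beta$ is not full, there is a positive set $B$, homogeneous for $\beta$, such that $L=R_\beta(B)$ is a proper subgroup of $K$. Since $\pi(L)=R_\alpha(B)=H$, there is $z\in\ker\pi\setminus L$. Fix such $L$ and $z$, and a set $B_0$ from a countable dense subset of the measure algebra, with $b=\mu(B_0)>0$. Let $\mathcal E$ consist of the lifts $\beta$ that have a \emph{witness}: a set $B$ with
\[
R_\beta(B)\subseteq L\quad\text{and}\quad\mu(B\triangle B_0)<b/20 .
\]
It is enough to show that $\mathcal E$ is nowhere dense. So let $\beta\in\mathcal E$ have a witness $B$, and let $0<\varepsilon<b/20$.

Put $\rho_j=d(\mu\circ T^j)/d\mu$. A maximal $r$-separated set cuts the orbits into intervals of lengths between $r$ and $2r$. In the interval starting at $x$, give the point $T^jx$ the weight $\rho_j(x)$. The measure of a set is then the integral of its weight over the starting points.

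In each interval that meets $B$ choose the first \emph{median} of $B$. This is a point $y\in B$ such that the points of $B$ strictly before $y$, and those strictly after $y$, each carry at most half of the weight of $B$ in the interval. Let $Y$ be the set of chosen medians. Any $r$ consecutive points include at most two of them, so
\[
\int_Y\sum_{0\le j<r}\rho_j\,d\mu=\sum_{0\le j<r}\mu(T^jY)\le2 .
\]
By Hopf's criterion~\cite[\S1.3]{Aaronson}, conservativity gives $\sum_{j\ge0}\rho_j=\infty$ almost everywhere. Hence $\mu(Y)<\varepsilon$ for large $r$. Fix such an $r$.

Let $\beta'=z\beta$ on $Y$ and $\beta'=\beta$ elsewhere. This is a lift within distance $\varepsilon$ of $\beta$. Suppose $x\le y<x'$ are points of $B$ in one interval with median $y$. The $\beta'$-value from $x$ to $x'$ lies in $LzL$, hence outside $L$.

Let $\beta''$ be so close to $\beta'$ that the intervals on which they differ have total measure below $\varepsilon$. This holds in a ball around $\beta'$, since the lengths are bounded and $T$ preserves null sets. Suppose that $\beta''$ has a witness $B''$. In each of the other intervals, $B''$ misses either all points of $B$ up to the median or all points of $B$ after it. Therefore
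\[
\mu(B\setminus B'')\ge\tfrac12\mu(B)-\mu(Y)-\varepsilon>b/10 .
\]
This is impossible for two witnesses. So a ball around $\beta'$ avoids $\mathcal E$.
\end{proof}

\subsection{Extracting a subgroup}

\begin{lem}[Extraction]\label{lem:extract}
Let $P$ be a group piece with section $M$ and group $H$, and let $L$ be a subgroup of $H$. There is a Borel injection $\psi\colon2^\w\times2^\w\to M$ such that:
\begin{enumerate}
\item $\psi(w,z)$ and $\psi(w',z')$ lie on one orbit iff $w=w'$ and $z,z'$ differ in finitely many places;
\item all returns to the image of $\psi$ have values in $L$;
\item $R(\psi(\{w\}\times B))=L$ whenever $B\subseteq2^\w$ is nonmeager or has positive coin-flipping measure.
\end{enumerate}
\end{lem}

\begin{proof}
Give $P$ a complete separable metric in which $T$ is a homeomorphism, $c$ is continuous and $M$ is open. Apply Lemma~\ref{lem:returns} to the basic open subsets of $M$. We get a point $x\in M$ that returns to each of its neighborhoods, arbitrarily late, with each value in $H$.

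Let $g_i$ be the identity for even $i$, and let $g_1,g_3,\dots$ run through $L$ with period $|L|$. We choose integers $n_i$ and open neighborhoods $V_i$ of $x$, starting with $V_0=M$. For a finite binary word $s$ write $N(s)=\sum_is_in_i$. Given $V_i$, choose $n_i>n_0+\dots+n_{i-1}$ such that $x$ returns to $V_i$ at time $n_i$ with value $g_i$. Then choose $V_{i+1}$ so small that:
\begin{itemize}
\item $\overline{V_{i+1}}\cup T^{n_i}\overline{V_{i+1}}\subseteq V_i$, and the first $n_i$ steps from any point of $V_{i+1}$ have value $g_i$;
\item $T^jV_{i+1}\cap V_{i+1}=\emptyset$ for $0<|j|\le i+n_0+\dots+n_i$;
\item $T^{N(s)}V_{i+1}$ has diameter below $2^{-i}$ for all $s$ of length $i+1$.
\end{itemize}
For $y\in2^\w$ let $\varphi(y)$ be the unique point of $\bigcap_iT^{N(y|i)}V_i$. This map is continuous.

If $y,y'$ agree from position $i$ on, then $\varphi(y')=T^{N(y'|i)-N(y|i)}\varphi(y)$. Conversely, if $\varphi(y')=T^j\varphi(y)$, the second condition gives $j=N(y'|i)-N(y|i)$ for all large $i$. So $y,y'$ agree eventually, and they are equal if $j=0$.

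Extend values to all pairs of points of $M$ on one orbit, using the identity for equal points and inverses for going backwards. These values multiply along the orbit. If $s$ has length $i$, the value from $\varphi(0^iy)$ to $\varphi(sy)$ is
\[
a(s)=g_{i-1}^{s_{i-1}}\cdots g_0^{s_0}\in L ,
\]
as one sees by switching on the bits of $s$ from right to left. Hence all returns to the image of $\varphi$ have values in $L$. The return from $\varphi(s0y)$ to $\varphi(s1y)$ has value $a(s)^{-1}g_ia(s)$.

Let $\psi(w,z)=\varphi(y)$, where the odd positions of $y$ carry $z$, and the even positions repeat every bit of $w$ infinitely often in a fixed pattern. Then (1) and (2) hold.

For (3), choose a finite word $u$ such that, in the cylinder of $u$, the set $B$ is comeager or has relative measure above $1-2^{-|L|}$. There is a tail $z$ with $uvz\in B$ for all words $v$ of length $|L|$. Compare $v=0\cdots0$ with the words $v$ that have a single $1$. We get returns of value $a^{-1}ga$ for every $g\in L$, where $a\in L$ depends only on $u$.
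\end{proof}

\begin{cor}\label{cor:extract}
Let $P$ and $L$ be as above. Fix finitely many gauges, a sort, and $\nu\in\{1,\w,\infty\}$. Then $P$ has an invariant subset $Q$ with the following properties. It is null for the given gauges. It carries a conservative gauge of the given sort and multiplicity $\nu$, and it has a section with group $L$ that is homogeneous for this gauge.
\end{cor}

\begin{proof}
There are continuum many disjoint Cantor sets $W_0\subseteq2^\w$. By (1) and ccc, for one of them $[\psi(W_0\times2^\w)]$ is null for the given gauges. According to $\nu$, let $W\subseteq W_0$ be a point, a countably infinite set, or $W_0$. In the first two cases give $W$ the discrete topology and a probability measure positive on points. In the last case give it its own topology and an atomless probability measure.

Let $C=\psi(W\times2^\w)$ and $Q=[C]$. Declare $B\subseteq Q$ null if $\psi^{-1}([B])$ is null, respectively meager, in $W\times2^\w$. This is a gauge of the required sort. Finite changes of $z$ preserve null and meager sets, so for $B\subseteq C$ one may use $\psi^{-1}(B)$ instead.

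By (3) and the theorem of Fubini or of Kuratowski--Ulam, every positive $B\subseteq C$ has $R(B)=L$. So $C$ is homogeneous and the gauge is conservative. By the zero--one laws, an invariant set depends only on $w$ modulo a null set, so the multiplicity is $\nu$. Deleting a smooth set makes $C$ a section.
\end{proof}

\subsection{The theory of a piece}

\begin{prop}\label{prop:theory}
For pieces taken with respect to $h_{m,k}$ and $k$, the kind of a piece determines its $k$-theory. There is an algorithm that computes this theory $\theta(\kappa)$ from the signature, $k$, and the kind $\kappa$.
\end{prop}

\begin{proof}
We use induction on $k$, for all signatures at once. By Lemma~\ref{lem:orbits}, all orbits of a piece $P$ of kind $(p,J,\nu)$ have one type $t$, namely $p$ itself or $t(p)$.

Let $k=0$. The type $t$ decides the formulas $Y\subseteq Z$ and $TY\subseteq Z$. It also decides whether $Y$ is empty or meets every orbit. In the second case $Y\in I_j$ iff $j\notin J$.

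Now let $P$ be a piece of kind $(p,J,\nu)$ with respect to $h=h_{m,k+1}$ and $k+1$. Fix one of the three moves. Let $h'$ be the morphism for depth $k$ in the new signature: it is $h_{m+1,k}$ for a set move and $h_{m,k}$ for a gauge move. For a word $w'$ over the new alphabet, with underlying word $w$ over $A_m$, put
\[
\hat h(w')=(h(w),h'(w')).
\]
In a gauge move $w'=w$. Let $\hat S$ be the image of $\hat h$, with projections $\pi$ and $\pi'$. The definition of $h_{m,k+1}$ gives the following property:
\begin{equation}\label{eq:words}
\text{if $s\in\hat S$ and $h(w)=\pi(s)$, then some $w'$ over $w$ has $\hat h(w')=s$.}
\end{equation}

We decompose expansions of $P$ with respect to $\hat h$ and $k$. A piece with group $K$ for $\hat h$ is a piece with group $\pi'(K)$ for $h'$. So, by induction, the kind $\kappa$ of such a piece determines a computable $k$-theory $\hat\theta(\kappa)$.

A \emph{lift} of the type $t$ is a $k$-type that an orbit of type $t$ can have after the move. A \emph{lift} of a group $H$ is a subgroup $K$ of $\hat S$ with $\pi(K)=H$. The set $J$ is a \emph{lift} of itself. In a gauge move, $J\cup\{r+1\}$ is another lift of $J$, provided that $J\ne\emptyset$ and the new gauge has the same sort as those in $J$.

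The \emph{main kinds} are the triples $(p',J',\nu)$ with $p'$ a lift of $p$ and $J'$ a lift of $J$. The \emph{side kinds} are the following.
\begin{itemize}
\item[(a)] For lifts $p'$ and $J'$: the triples $(p',J',1)$ and $(p',J',\w)$ if $\nu=\w$, and the triple $(p',J',\infty)$ if $\nu=\infty$ and $J\neq\emptyset$.
\item[(b)] If $P$ is uncountable, then for each lift $t'$ of $t$: the triples $(t',\emptyset,\nu')$ for all $\nu'$, and in a gauge move also $(t',\{r+1\},\infty)$.
\item[(c)] If $p$ is a group $H$, then for each subgroup $K$ of $\hat S$ with $\pi(K)\subseteq H$: the triple $(K,\emptyset,\infty)$, and in a gauge move also $(K,\{r+1\},\nu')$ for all $\nu'$.
\end{itemize}
Both lists are computable from $(p,J,\nu)$.

\begin{clm}\label{clm:main}
Every expansion of $P$ by the move decomposes into one piece of a main kind and finitely many pieces of side kinds. Conversely, every main kind and every finite list of side kinds, with repetitions allowed, arise together in this way.
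\end{clm}

Given the claim, the $k$-theories of the expansions are exactly the sums $\hat\theta(\kappa)+\sigma$. Here $\kappa$ is a main kind, and $\sigma$ lies in the finite monoid generated by the theories of the side kinds. This set is computable. Doing this for each move gives the $(k+1)$-theory of $P$. It remains to prove the claim. Let $I$ be the gauge of $P$.

\head{From an expansion to a list.} Apply Lemma~\ref{lem:decomp} to the expansion. If $P$ is a group piece with section $M$ and group $H$, choose all new sections inside $M$. Every new orbit piece has a lift of $t$ as its shape. New group pieces occur only if $P$ is a group piece, and their groups satisfy $\pi(K)\subseteq H$. In that case an $I$-positive new piece is not smooth, so it is a group piece. Its section is an $I$-positive subset of $M$, so homogeneity gives $\pi(K)=H$.

Suppose $J\ne\emptyset$. The shapes of the $I$-positive pieces are lifts of $p$. Their index sets are lifts of $J$, since a nontrivial gauge has only one sort. These pieces partition the algebra of invariant sets modulo $I$. So one of them has multiplicity $\nu$, and the others are as in (a). The $I$-null pieces are as in (b) or (c).

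If $P$ is countable, all gauges on it are trivial. Counting orbits gives one main piece, with the others as in (a).

Finally suppose $J=\emptyset$ and $\nu=\infty$. Before decomposing, choose a piece $Q\subseteq P$ of the same kind as $P$ that is null for the new gauge, if there is one. For a group piece use Corollary~\ref{cor:extract}, whose section lies in $M$. For an orbit piece split a transversal into continuum many uncountable sets and use ccc. Decompose $Q$ and $P\setminus Q$ separately. If $Q$ is a group piece, any part that is positive for its gauge is of a main kind. If $Q$ is an orbit piece, any uncountable part is. All other pieces are as in (b) or (c).

\head{From a list to an expansion.} We first remove one invariant set for each entry from (b) or (c), in such a way that the remainder keeps the kind of $P$.

For an entry from (c), apply Corollary~\ref{cor:extract} with $L=\pi(K)$ to get an $I$-null set. For an entry from (b), split an uncountable partial transversal into continuum many uncountable sets and pick an $I$-null one. Remove the saturation of a subset of it that has the required cardinality. If the entry has index set $\{r+1\}$, put the new gauge on the removed set. In (c) it is supplied by the corollary. In (b) it comes from a Borel isomorphism of the transversal with $2^\w$. On the other removed sets the new gauge is trivial.

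Next split the remainder into invariant parts with the multiplicities required by the main kind and the entries from (a). If $J\neq\emptyset$, this is a partition of the algebra of invariant sets into positive elements. If $P$ is countable, it is a partition of its orbits. Otherwise there is only one part. Each part has shape $p$. In a gauge move, let the new gauge equal $I$ on the parts with index set $J\cup\{r+1\}$, and let it be trivial on the others. This finishes a gauge move, for which $\pi$ is an isomorphism.

In a set move we must still color all these sets. For the orbit pieces use Lemma~\ref{lem:uniform}. Every other set is a group piece with some section $M'$ and group $\pi(K)$, and it should get the group $K$. Let $T'$ be the first return map of $M'$, and let $\alpha(x)$ be the value of the block from $x$ to $T'x$. The gauge of the piece restricts to a conservative gauge for $T'$, and $\alpha$ is full by homogeneity. Lemma~\ref{lem:lift} gives a full lift $\beta\colon M'\to K$.

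By~\eqref{eq:words}, we can expand the block starting at $x$ so that its $\hat h$-value is $\beta(x)$. Making one fixed choice for each word and value keeps this Borel. Now all returns to $M'$ have values in $K$, and every positive subset of $M'$ has all of them. So $M'$ is homogeneous with group $K$. This proves Claim~\ref{clm:main} and the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
The recursion above refers to sorts only by asking whether two of them are equal. So it commutes with exchanging the sorts. In a signature without gauges this exchange fixes every kind, so the theory of every piece is self-dual. By Lemma~\ref{lem:decomp}, so is the theory of the whole system.
\end{proof}

To prove Theorem~\ref{thm:main} we must know which kinds occur. The semigroup $S_{0,k}$ has one generator, so all its subgroups lie in one cyclic group $G_k$. A nontrivial gauge is \emph{totally ergodic} if, for all $d\ge1$, every $T^d$-invariant set is null or conull. It is then conservative, since a positive smooth set can be split.

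\begin{lem}\label{lem:total}
For a totally ergodic gauge and the morphism $h_{0,k}$, every homogeneous set has group $G_k$.
\end{lem}

\begin{proof}
If $R(B)$ is a proper subgroup of $G_k$, then all return times to $B$ are divisible by some $d>1$. The $T^d$-invariant set $\bigcup_jT^{dj}B$ contains $B$ and is disjoint from $TB$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Work in the empty signature, at the depth $k$ of the sentence in normal form. The kind $(t,\emptyset,\nu)$ occurs for every orbit type $t$ and every $\nu$. By Lemmas~\ref{lem:decomp} and~\ref{lem:total}, an irrational rotation contains a group piece with group $G_k$. By Corollary~\ref{cor:extract}, the kind $(H,\emptyset,\infty)$ then occurs for every subgroup $H$. There are no other kinds.

By Lemma~\ref{lem:decomp}, the $k$-theories of Borel automorphisms are exactly the nonempty finite sums of the theories $\theta(\kappa)$ of these kinds. We compute this finite set and test the sentence on each member.
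\end{proof}

\begin{cor}\label{cor:borel}
Every set of points definable in $\Full$, with parameters, is Borel.
\end{cor}

\begin{proof}
Add an empty set to the signature, as a place for the singleton $\{x\}$, and decompose at the depth of the formula. Removing one orbit from a piece leaves either nothing or a piece of the same kind. So, for $x$ in a fixed piece, the theory of the complement of its orbit is constant. The truth of the formula then depends only on the type of the orbit with $x$ marked, which is a Borel function of $x$.
\end{proof}

\section{BMSO of rotations and shifts}

We now turn to individual structures, with constants for their usual measure and topology. Let $\Omega\subseteq\{0,1\}^\Z$ be the set of sequences in which every finite word occurs infinitely often in both directions. It is a conull dense $G_\delta$ set.

\begin{thm}\label{thm:concrete}
The following structures have decidable $\Full$ theories, which are invariant under exchanging the measure with the topology.
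\begin{enumerate}
\item Every irrational rotation, and the shift on the aperiodic points of $\{0,1\}^\Z$. All of these have the same theory.
\item The shift on $\{0,1\}^\Z$.
\item The shift on $\Omega$, with the predicate $\{x\mid x_0=1\}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Both gauges are totally ergodic. So a decomposition consists of pieces of kinds $(G_k,\{1\},1)$ and $(G_k,\{2\},1)$, and of aperiodic pieces with $J=\emptyset$. A piece of any of the latter kinds can be removed from the first piece without changing its kind, as in the proof of Claim~\ref{clm:main}. Their theories are therefore absorbed, and the $k$-theory is
\[
\theta(G_k,\{1\},1)+\theta(G_k,\{2\},1).
\]
This sum is computable and self-dual.

(2) For each $n$ there is a computable, finite and positive number of orbits of length $n$. The lengths with a given $k$-type form an effectively ultimately periodic set. So we can compute the theory of the periodic part and add it to the one in (1).

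(3) Let $h=h_{1,k}$ and $S=S_{1,k}$. Choose an idempotent $e$ in the minimal ideal of $S$ and a word $u$ of value $e$. Then $H=eSe$ is a group. Let $Z$ be the cylinder of sequences that show $uu$ centered at the origin, and let $M$ be a maximal $2|u|$-separated subset of $Z\cap\Omega$. It is a section, and $R(M)\subseteq H$. We show that every positive $B\subseteq M$ has a return of each value $g\in H$. The $k$-theory is then $\theta(H,\{1\},1)+\theta(H,\{2\},1)$.

Fix one word for each value in $S$, all of length at most $\ell$. If $p$ begins with $u$ and $q$ ends with $u$, then one of these words $v$ satisfies $h(pvq)=g$: take the one of value $(h(p)e)^{-1}g\,(eh(q))^{-1}$.

For category, $B$ is comeager in a cylinder $qp$ inside $Z$, with the origin between $q$ and $p$. A generic point of the cylinder $qpvqp$ gives the required return.

For measure, approximate $B$ within $\varepsilon$ by a set $C\subseteq Z$ that depends on the coordinates in $[-n,n)$. By independence, for one of the words $v$ the following event has measure at least $2^{-\ell}\mu(C)^2/|S|$: both $x$ and $T^{2n+|v|}x$ lie in $C$, and the value between them is $g$. For small $\varepsilon$ this exceeds $2\varepsilon$, so some such pair lies in $B$.
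\end{proof}

\section{Other groups with the measure quantifier}

Let $\Gamma$ be a finitely generated group. Its \emph{Bernoulli shift} is $X=\{0,1\}^\Gamma$ with the action $(\gamma x)(\delta)=x(\gamma^{-1}\delta)$. The logic now has one successor for each generator. In this section and the next, $\qN$ refers to the coin-flipping measure $\mu$ and $\qM$ to the product topology. We do not quantify over measures or topologies.

\begin{thm}\label{thm:undec-m}
If $\Gamma$ is not virtually cyclic, the $\BMSO+\qN$ theory of its Bernoulli shift is undecidable.
\end{thm}

We begin with a reduction that works for both quantifiers. Almost every orbit is a copy of the Cayley graph. It is definable from any of its points, and all its subsets are Borel. Kuske and Lohrey~\cite{KL} proved that the $\MSO$ theory of a Cayley graph is decidable only if the group is virtually free. So we may assume that $\Gamma$ is virtually free, and hence contains a free group $F=\langle a,b\rangle$.

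Let $\mathcal T$ be the $4$-regular forest with edges $\{x,ax\}$ and $\{x,bx\}$ on the points with trivial stabilizer. A \emph{wiring} is a Borel family of disjoint finite directed paths in $\mathcal T$, called \emph{wires}. It is coded by four sets, which give the step taken at each point. The relation ``some wire starts at $x$ and ends at $y$'' is definable from them.

A set is \emph{closed} for a binary relation if no related pair has exactly one point in it. An \emph{atom} of the relation is a positive closed set that cannot be split into two positive closed sets. Here positive means non-null or nonmeager, according to the quantifier.

\begin{lem}\label{lem:atoms}
Suppose that one formula $\rho(x,y,\vec Z)$ defines, for suitable parameters $\vec Z$, relations with arbitrarily many disjoint atoms. Then the theory is undecidable.
\end{lem}

\begin{proof}
From $\vec Z$, a set $V$ and a wiring we define a graph. Its vertices are the atoms contained in $V$, modulo null sets. Two distinct vertices are adjacent if the wires from one to the other have a positive set of starting points. This is an interpretation in the logic.

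Every finite graph arises in this way. Choose disjoint atoms $A_1,\dots,A_n$ and let $V$ be their union. The action of $F$ is ergodic in both senses. So for each edge $e=\{i,j\}$ there are $\gamma_e\in F$ and a positive set $C_e\subseteq A_i$ with $\gamma_eC_e\subseteq A_j$. Use the paths from $x\in C_e$ to $\gamma_ex$ as wires. These paths involve finitely many translates of the sets $C_e$. Since the action is almost everywhere free and positive sets can be split, we can shrink the $C_e$ to positive sets for which these translates are pairwise disjoint.

For a first-order sentence $\chi$ about graphs, consider the statement that every nonempty graph so defined satisfies $\chi$. It is true if $\chi$ holds in all graphs, and false if $\chi$ fails in a finite graph. These two sets of sentences are recursively inseparable~\cite{ELTT}.
\end{proof}

For the measure quantifier, $\rho$ will be the edge relation of a subforest of $\mathcal T$, which is coded by two sets. The \emph{excess} of a subforest with vertex set $V$ is $\frac12\int_V\deg\,d\mu-\mu(V)$. The first term is the measure of its edge set. We use three known results.
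\begin{enumerate}
\item[(E1)] A locally finite measure-preserving forest whose components have at most two ends is hyperfinite almost everywhere. A hyperfinite one has excess at most zero~\cite{Adams,Gaboriau,KM}.
\item[(E2)] If no component of a locally finite Borel forest has $0$ or $2$ ends, then on a conull set there is a Borel map $f$ sending each point to a neighbor, under which each point has finitely many iterated preimages~\cite[Theorem~1.5]{CMT}.
\item[(E3)] For every subequivalence relation of the orbit relation of $[0,1]^\Gamma$, the space splits into a hyperfinite part and countably many invariant ergodic parts~\cite{CI}.
\end{enumerate}

A subforest of positive excess has an atom. To see this, pull it back along a coordinatewise factor map $[0,1]^\Gamma\to X$. By (E1) and (E3) the pullback has an ergodic part $E$ of positive measure. Among the closed subsets of $X$ whose preimages contain almost all of $E$, one of least measure is an atom.

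Theorem~\ref{thm:undec-m} therefore follows by applying the next lemma repeatedly and taking the union of the resulting subforests.

\begin{lem}
Let $\mu(W)<1/4$ and $\varepsilon>0$. There is a subforest of positive excess whose vertex set is disjoint from $W$ and has measure below $\varepsilon$.
\end{lem}

\begin{proof}
The edges of $\mathcal T$ that avoid $W$ have measure at least $2-4\mu(W)>1$. So the restriction of $\mathcal T$ to $X\setminus W$ has positive excess. By (E1), so does the union $Z$ of its components with at least three ends.

Take a map $f$ on $Z$ as in (E2), discarding a null set of components. The edges $\{x,f(x)\}$ have measure $\mu(Z)$, so the other edges in $Z$ have positive measure. Among the latter choose positive sets $D_0\supseteq D_1\supseteq\cdots$ with empty intersection. Let $V_n$ consist of the endpoints of $D_n$ and all their forward images under $f$.

Each point has finitely many iterated preimages, so $\bigcap_nV_n=\emptyset$. Hence $\mu(V_n)<\varepsilon$ for large $n$. The edges $\{x,f(x)\}$ with $x\in V_n$, together with $D_n$, form a subforest on $V_n$ whose excess is the measure of $D_n$.
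\end{proof}

\section{Other groups with the category quantifier}

\begin{thm}\label{thm:undec-c}
If $\Gamma$ is not virtually cyclic, the $\BMSO+\qM$ theory of its Bernoulli shift is undecidable.
\end{thm}

\begin{proof}
We keep the notation above and verify the hypothesis of Lemma~\ref{lem:atoms}. Marks and Unger~\cite{MU} proved that a paradoxical action by Borel automorphisms of a Polish space has a paradoxical decomposition whose pieces have the Baire property. Apply this to $F$ acting on the points with trivial stabilizer. We get an invariant comeager set $X_0$ of such points and a Borel injection $f\colon X_0\to X_0$ with $X_0\setminus f(X_0)$ nonmeager. The map $f$ moves points by distance at most some $d\ge3$ in $\mathcal T$, so it is definable from a fixed number of sets.

Given $n$, choose disjoint nonmeager sets $A_1,\dots,A_n\subseteq X_0\setminus f(X_0)$. Write $B^f=\bigcup_{j\ge0}f^jB$. The sets $A_i^f$ are disjoint unions of infinite rays. A \emph{requirement} is a pair $B,B'$ of nonmeager intersections of the same $A_i$ with cylinders. We construct a wiring that has, for each requirement, a nonmeager set of wires from $B^f$ to $B'^f$, and no other wires.

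This suffices. Let $\rho$ be the union of the graph of $f$ and the wire relation. Each $A_i^f$ is closed. Two nonmeager closed subsets of it contain, modulo meager sets, the two sides of some requirement, so they cannot be disjoint. Thus each $A_i^f$ is an atom.

We meet the requirements one at a time. Give $F$ the distance $|\delta'\delta^{-1}|$. A \emph{$d$-component} of a subset of $F$ is a maximal part connected by steps of length at most $d$. For $N\subseteq X$ put $N_x=\{\delta\in F\mid\delta x\in N\}$. We maintain a clopen set $N$, initially empty, that contains all wires built so far and satisfies:
\begin{enumerate}
\item[(i)] if $ax\in N$ and $bx\in N$, then $x\in N$;
\item[(ii)] for some $s$ and all $x\in X$, the $d$-components of $N_x$ have at most $s$ elements.
\end{enumerate}
By (ii), the zero configuration is not in $N$, and no ray of $f$ stays in $N$.

\head{Finding a route.} Consider a requirement $B,B'$. The sets $B^f\setminus N$ and $B'^f\setminus N$ are nonmeager, so they are comeager in cylinders $U$ and $U'$ disjoint from $N$. Choose finitely supported $x\in U$ and $x'\in U'$. Let $\Lambda$ be a finite set of coordinates that determines $N$, $U$ and $U'$. Choose $\ell\ge1$ such that $\delta x$ and $\delta x'$ vanish on $\Lambda$ whenever $\delta\in F$ and $|\delta|>\ell$.

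By (i), there is a word $p\in\{a,b\}^\ell$ with $\delta x\notin N$ for every suffix $\delta$ of $p$. Choose $p'$ for $x'$ in the same way. Take a reduced word $\gamma$ of length $2\ell+1$ that begins with $p'^{-1}$ and ends with $p$. Let $y$ be the coordinatewise maximum of $x$ and $\gamma^{-1}x'$.

For every suffix $\delta$ of $\gamma$, the point $\delta y$ agrees on $\Lambda$ with $\delta x$ if $|\delta|\le\ell$, and with $\delta\gamma^{-1}x'$ otherwise. In the second case $\delta\gamma^{-1}$ is a suffix of $p'$. Hence $y\in U$, $\gamma y\in U'$, and the path from $y$ to $\gamma y$ avoids $N$.

These conditions define a nonempty open set. Inside it choose a small clopen neighborhood $C$ of a point with trivial stabilizer. Let $W$ be the union of the sets $\delta C$ over the suffixes $\delta$ of $\gamma$. If $C$ is small enough, then for every $z\in X$ the set $W_z$ is a union of geodesic segments of length $|\gamma|$, at mutual distances greater than $2s+d(s+1)$. Add the wires from $y$ to $\gamma y$ for all $y\in C\cap B^f\cap\gamma^{-1}B'^f$. This set is comeager in $C$, so the requirement is met.

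\head{Restoring the invariant.} Call $a\delta$ and $b\delta$ the children of $\delta$. For $z\in X$, a \emph{chain} is a sequence $\delta_0,\dots,\delta_j$ with $j\ge0$ and $\delta_j\in W_z$, in which $\delta_{i+1}$ is one child of $\delta_i$ and the other child lies in $N_z$. These other children are distinct, and consecutive ones are at distance $3$. So $j\le s$. Let $N'$ consist of $N$ and of the points $z$ for which a chain starts at the identity. It is clopen and contains $W$. The set $N'_z$ consists of $N_z$ and the starting points of chains.

To check (i), suppose that both children of $\delta$ are in $N'_z$. If both are in $N_z$, then so is $\delta$. If exactly one is, then a chain starts at $\delta$. Otherwise both children start chains. Their ends are at distance at most $2s+2$, so they lie on the same segment. That segment passes through $\delta$, so $\delta\in W_z$.

To check (ii), note that $N'_z\setminus N_z$ lies within distance $s$ of the segments. A $d$-component of $N_z$ is too small to connect the $s$-neighborhoods of two different segments. So the $d$-components of $N'_z$ have bounded diameter, and hence bounded size.
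\end{proof}

Together with Theorem~\ref{thm:concrete}(2), the last two theorems give the following.

\begin{cor}
Let $\Gamma$ be infinite, finitely generated and torsion-free. With either or both of Friedman's quantifiers, the Borel monadic theory of its Bernoulli shift is decidable if and only if $\Gamma\cong\Z$.
\end{cor}

\section{Open Problems}

We close with three questions that the arguments above do not answer.

\head{Problem 1.} Does Theorem~\ref{thm:main} hold for actions of every virtually cyclic group? The main missing case is the infinite dihedral group, whose orbits are lines that need not have a Borel orientation.

\head{Problem 2.} Our logic sees a measure only through its null sets. Does it stay decidable with a predicate saying that $\mu$ is $T$-invariant?

\head{Problem 3.} Find a natural complete axiomatization of the sentences that hold in all Borel automorphisms. Lemmas~\ref{lem:decomp}, \ref{lem:lift} and~\ref{lem:extract} suggest three axiom schemes.

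\end{document}
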